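\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bl}{\bm{\ell}}
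\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bW}{\mathbf{W}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A Short Proof of the Small Viscosity Expansion\\
in a Quarter Plane with Navier Slip Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Guo and Wang showed that a slightly viscous, well-prepared flow in a quarter
plane with Navier slip conditions is the sum of an Euler flow, two weak boundary
layers, a nonlinear corner layer and an outer correction, up to an error
$O(\epsilon^{5/4})$ in $L^\infty_tL^2$ and $O(\epsilon^{3/4})$ in $L^2_tH^1$.
We give a short, self-contained proof of this theorem, including the existence
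and uniqueness of every profile. The vorticities of all three layers solve heat
equations with a linear drift, whose kernel is an explicit Gaussian. This gives
a formula for the boundary layers and a contraction for the corner layer. The
corner layer is needed with only one fixed weight, for which Wirtinger's
inequality replaces weighted elliptic theory in corner domains. No pressure is
estimated at any stage.
\end{abstract}

\section{Introduction}

Let $\Q=\{x>0,\ y>0\}$. We are concerned with the behavior, as $\epsilon\to0$,
of the incompressible Navier--Stokes flow
\begin{equation}\label{NS}
\partial_t\bu^\epsilon+\bu^\epsilon\cdot\nabla\bu^\epsilon+\nabla p^\epsilon
=\epsilon\Delta\bu^\epsilon,\qquad \nabla\cdot\bu^\epsilon=0\quad\text{in }\Q,
\qquad \bu^\epsilon|_{t=0}=\bu_0^\epsilon,
\end{equation}
under the Navier conditions with a fixed friction coefficient $\alpha\in\R$:
\begin{equation}\label{BC}
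u_2^\epsilon=\partial_yu_1^\epsilon-2\alpha u_1^\epsilon=0\ \text{ on }\{y=0\},
\qquad
u_1^\epsilon=\partial_xu_2^\epsilon-2\alpha u_2^\epsilon=0\ \text{ on }\{x=0\}.
\end{equation}
Write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the scalar product and norm of
$L^2(\Q)$. Let $H$ be the space of divergence-free $L^2$ fields tangent to
$\partial\Q$, that is, those orthogonal to $\nabla\phi$ for all
$\phi\in C_c^\infty(\R^2)$, and let $V=H\cap H^1(\Q)$. For $\bu_0^\epsilon\in H$,
the Leray solution belongs to $C_w([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$
and satisfies $\mathcal N(\bu^\epsilon,\varphi)=0$ for all $\varphi\in V$, where
\begin{equation}\label{weak}
\mathcal N(\bv,\varphi)=\ddt\ip{\bv}{\varphi}+\ip{\bv\cdot\nabla\bv}{\varphi}
+\epsilon\ip{\nabla\bv}{\nabla\varphi}
+2\alpha\epsilon\int_{\partial\Q}\bv\cdot\varphi .
\end{equation}

For smooth boundaries this limit is well understood. Convergence to the Euler
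flow was obtained from vorticity bounds by Clopeau, Mikeli\'c and Robert
\cite{CMR}, Lopes Filho, Nussenzveig Lopes and Planas \cite{LNP} and Kelliher
\cite{Kel}, from an energy estimate by Iftimie and Planas \cite{IP}, and from
conormal estimates by Masmoudi and Rousset \cite{MR}. The boundary layer, whose
size and width are both $\sqrt\epsilon$, was described by Iftimie and Sueur
\cite{IS}; see also Gie and Kelliher \cite{GK}. A corner layer appears formally
in Rubin's study \cite{Rub} of steady no-slip flow. For \eqref{NS}--\eqref{BC},
Guo and Wang \cite{GW} found that the two boundary layers interact through a
nonlinear corner layer, and they justified the resulting expansion. Guo
\cite{Guo} has since determined which Sobolev spaces the Euler flow preserves in
a wedge.

Our aim is a simpler proof of the main theorem of \cite{GW}. The leading term of
the expansion solves the Euler problem
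\begin{equation}\label{Euler}
\partial_t\bu+\bu\cdot\nabla\bu+\nabla p=0,\qquad \bu(t)\in H,
\qquad \bu|_{t=0}=\bu_0,
\end{equation}
and the first step is the following form of a result in \cite{GW}.

\begin{theorem}\label{thm-Euler}
Let $\bu_0\in H\cap H^4(\Q)$, with $\curl\bu_0=0$ near the origin. For some
$T>0$, problem \eqref{Euler} has exactly one solution
$\bu\in L^\infty(0,T;H^4(\Q))$. Moreover
$\partial_t\bu\in L^\infty(0,T;H^3(\Q))$.
\end{theorem}

Throughout, $\delta=\sqrt\epsilon\le1$, $z=(x,y)$, $Z=(X,Y)=z/\delta$ and
$\jb{\cdot}=(1+|\cdot|^2)^{1/2}$. The initial data have the form
\begin{equation}\label{data}
\bu_0^\epsilon=\bu_0(z)+\delta\big(a_0(x,Y),\,b_0(X,y)\big)+\delta\,\bc_0(Z)
+\delta^2\big(p_0(X,y),\,q_0(x,Y)\big),
\end{equation}
with profiles independent of $\epsilon$. The main result reads as follows.

\begin{theorem}[Guo and Wang {\cite[Theorem 2]{GW}}]\label{thm-main}
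Suppose that the field \eqref{data} belongs to $H$ for all small $\epsilon$,
that $\bu_0\in H^4(\Q)$ with $\curl\bu_0=0$ near the origin, and that
\[
\jb Y^ka_0\in H^2_xH^2_Y,\qquad \jb X^kb_0\in H^2_yH^2_X,\qquad
\jb Z^k\bc_0\in H^1(\Q)\qquad\text{for all }k\in\mathbb N .
\]
Then there is $T>0$, independent of $\epsilon$, such that on $(0,T)$ the Euler
problem \eqref{Euler}, the boundary layer problem \eqref{edge} and its mirror
image, the corner problem \eqref{corner} and the outer problem \eqref{outer}
have unique solutions
\begin{gather*}
\bu\in L^\infty_tH^4,\qquad
a\in L^\infty_tH^2_xL^2_Y\cap L^2_tH^2_xH^1_Y,\qquad
b\in L^\infty_tH^2_yL^2_X\cap L^2_tH^2_yH^1_X,\\
\bc\in L^\infty_tH^1,\qquad \be\in L^\infty_tH^1 .
\end{gather*}
The Leray solution of \eqref{NS}--\eqref{BC} satisfies
\begin{equation}\label{expansion}
\bu^\epsilon=\bu(t,z)+\sqrt\epsilon\,\big(a(t,x,Y),\,b(t,X,y)\big)
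+\sqrt\epsilon\,\bc(t,Z)+\epsilon\,\be(t,z)+\mathbf r^\epsilon,
\end{equation}
where $\mathbf r^\epsilon$ is $O(\epsilon^{5/4})$ in $L^\infty(0,T;L^2(\Q))$ and
$O(\epsilon^{3/4})$ in $L^2(0,T;H^1(\Q))$.
\end{theorem}

In \cite{GW} the profiles $\bu,a,b,\bc,\be$ are called
$\bu^{E,0},u^{B,1,2},v^{B,1,1},\bu^{C,1},\bu^{E,2}$. Four changes shorten the
proof.
\begin{enumerate}
\item[(1)] \emph{One Gaussian kernel solves all the layers.} The edge vorticity
along a boundary trajectory and the reflected corner vorticity both obey a heat
equation with linear drift. Young's inequality then does the work of the
weighted energy estimates, barrier argument and Galerkin scheme of \cite{GW}.
\item[(2)] \emph{One weight suffices at the corner.} The error estimate uses only
$\jb Z\bc,\ \jb Z^2\nabla\bc\in L^2$. At this weight the Biot--Savart law is
bounded by an integration by parts (Lemma \ref{lem-BS}), so the theory of
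Kozlov, Maz'ya and Rossmann \cite{KMR} is not needed.
\item[(3)] \emph{Boundary values are lifted by cutting off stream functions.}
This removes the auxiliary Dirichlet and Neumann problems and the estimates of
their time derivatives.
\item[(4)] \emph{The nonlinear error is kept as a matrix product.} A single
splitting \eqref{split} of the velocity gradient gives both the consistency and
the stability of the approximation.
\end{enumerate}

\begin{remark}[Sources]
The profile equations, the approximate solution, the reflection across the edges
and the use of vorticity for the weighted corner estimates come from \cite{GW}.
The closing energy argument is that of \cite{IP,IS,GW}. For Theorem
\ref{thm-Euler}, the conormal estimates of \cite{GW} are replaced by the
iteration used in \cite[Section 2.2]{Guo}, supplied here with an elementary
div-curl lemma. Removing a linear strain by a dilation is a classical device,
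see Lundgren \cite{Lun}. The corner contraction follows Kato's method
\cite{Kato}, in the weighted vorticity spaces of Gallay and Wayne \cite{GaW},
who also use vanishing moments to improve the Biot--Savart estimates. Our
comparisons refer to the arXiv version of \cite{GW}; we have not seen the revised
manuscript mentioned in \cite{Guo}. The proofs of Theorems \ref{thm-Euler} and
\ref{thm-main} quote no result from either paper.
\end{remark}

Section 2 sets out the problems of the profiles. The outer flows and the
boundary layers are constructed in Section 3, and the corner layer in Section 4.
Section 5 bounds the remainder. Three elementary linear lemmas are proved in the
Appendix.

\section{Formal asymptotics and the problems of the profiles}

\begin{notation}
We set $\bv^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$,
$\curl\bv=\partial_1v_2-\partial_2v_1$ and $(\nabla\bv)_{ij}=\partial_jv_i$.
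The orthogonal projection of $L^2$ onto $H$ is $\PP$. It preserves the curl,
since $\nabla^\perp C_c^\infty(\Q)\subset H$. The space $L^p_k$ has the norm
$\|\jb{\cdot}^kf\|_{L^p}$, the weight being taken in the fast variables. We fix a
smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
Always $T\le1$, and constants in $\lesssim$ do not depend on $t$ or $\epsilon$.
The \emph{mirror image} of a formula is obtained by exchanging the two
coordinates and the two components of every vector. We treat the edge $\{y=0\}$
and use mirror images without further comment.
\end{notation}

Momentum equations are tested against fields $\varphi\in V$ of bounded support,
as in \eqref{weak}; pressures are recovered by de Rham's theorem. Initial values
are attained weakly, and decay at infinity is expressed by square integrability.
We often use the following consequence of
$\sup_y|f|^2\le2\int|ff_y|\dd y$ and its mirror image:
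\begin{equation}\label{Lady}
\|f\|_{L^4}^2+\|f\|_{L^2_xL^\infty_y}^2+\|f\|_{L^2(\partial\Q)}^2
\lesssim\|f\|\,\|\nabla f\|,\qquad f\in H^1(\Q).
\end{equation}
The three problems below were derived by matched asymptotics in \cite{GW}. For
us they are definitions.

\medskip
\noindent\textbf{\underline{(1) The boundary layers}}

Let $U=u_1|_{y=0}$ and $g=(2\alpha u_1-\partial_yu_1)|_{y=0}$. Near the edge
$\bu\approx(U,-yU_x)$, and $g$ measures its failure to satisfy \eqref{BC}. The
profile $a(t,x,Y)$ solves
\begin{equation}\label{edge}
a_t+Ua_x+U_xa-YU_xa_Y=a_{YY},\qquad a_Y|_{Y=0}=g,\qquad a|_{t=0}=a_0,
\end{equation}
and $b(t,X,y)$ solves the mirror problem. Put
\[
\Phi=\int_Y^\infty a\dd Y',\qquad \Psi=\int_X^\infty b\dd X' .
\]
Then $(\delta a,\delta^2\Phi_x)$ and $(\delta^2\Psi_y,\delta b)$ are
divergence-free in the variable $z$.

\medskip
\noindent\textbf{\underline{(2) The outer correction}}

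The field $\be$ cancels the normal velocities of order $\delta^2$ just created:
\begin{equation}\label{outer}
\begin{cases}
\partial_t\be+\bu\cdot\nabla\be+\be\cdot\nabla\bu+\nabla\pi=\Delta\bu,
\qquad\nabla\cdot\be=0,\\
e_1|_{x=0}=-\Psi_y|_{X=0},\qquad e_2|_{y=0}=-\Phi_x|_{Y=0},\qquad\be|_{t=0}=0 .
\end{cases}
\end{equation}

\medskip
\noindent\textbf{\underline{(3) The corner layer}}

Since $\bu$ is divergence-free and tangent to both edges,
\begin{equation}\label{origin}
\bu(t,0)=0,\qquad\nabla\bu(t,0)=\Lambda(t)=\diag(\lambda(t),-\lambda(t)),
\qquad g(t,0)=0 .
\end{equation}
A bar means that the slow variable is set to zero, so that $\bar a=a(t,0,Y)$ and
$\bar b=b(t,X,0)$. With $\bar\bA=(\bar a,\bar b)$, the profile $\bc(t,Z)$ solves
\begin{equation}\label{corner}
\begin{cases}
\partial_t\bc+\Lambda Z\cdot\nabla\bc+\Lambda\bc-\Delta\bc
+(\bar\bA+\bc)\cdot\nabla(\bar\bA+\bc)+\nabla q=0,\qquad\nabla\cdot\bc=0,\\
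c_2+\bar b=\partial_Yc_1=0\ \text{ on }\{Y=0\},\qquad
c_1+\bar a=\partial_Xc_2=0\ \text{ on }\{X=0\},\\
\bc|_{t=0}=\bc_0 .
\end{cases}
\end{equation}
In weak form, the momentum equation and the two derivative conditions read
$\mathcal L(\bc,\varphi)+\ip{(\bar\bA+\bc)\cdot\nabla(\bar\bA+\bc)}{\varphi}=0$,
where
\[
\mathcal L(\bc,\varphi)=\ddt\ip{\bc}{\varphi}
+\ip{\Lambda Z\cdot\nabla\bc+\Lambda\bc}{\varphi}+\ip{\nabla\bc}{\nabla\varphi}.
\]

\medskip
\noindent\textbf{\underline{(4) Matching of the initial data}}

Define $\Phi_0,\Psi_0,\bar\bA_0$ from $a_0,b_0$ by the same formulas.

\begin{lemma}\label{lem-data}
Under the hypotheses of Theorem \ref{thm-main}, $\bu_0\in H$, the field
$\bar\bA_0+\bc_0$ is divergence-free and tangent to $\partial\Q$, and
\[
q_0=\partial_x\Phi_0,\qquad p_0=\partial_y\Psi_0,\qquad
\Phi_0|_{Y=0}=0,\qquad\Psi_0|_{X=0}=0 .
\]
\end{lemma}

\begin{proof}
The functions $p_0,q_0$ lie in $L^2$, because all other terms of \eqref{data} do.
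Hence $\bu_0^\epsilon\to\bu_0$ in $L^2$, so $\bu_0\in H$ and
$\delta^{-2}(\bu_0^\epsilon-\bu_0)\in H$. Let $\phi\in C_c^\infty(\R^2)$.
Pairing the last field with $\nabla[\phi(z/\delta)]$ and letting $\delta\to0$
gives $\ip{\bar\bA_0+\bc_0}{\nabla\phi}=0$.

Next let $\phi$ be supported in $\{x>x_0\}$, $x_0>0$, and pair with
$\nabla[\phi(x,y/\delta)]$, whose norm is $O(\delta^{-1/2})$. The terms $p_0$,
$\delta^{-1}b_0$ and $\delta^{-1}\bc_0$ are $o(\delta^{1/2})$ in
$L^2(\{x>x_0\})$. In the limit,
$\int(a_0\phi_x+q_0\phi_Y)\dd x\dd Y=0$. Thus $\partial_Yq_0=-\partial_xa_0$ and
$q_0|_{Y=0}=0$. The first relation gives $q_0=\partial_x\Phi_0$. The second then
shows that the $L^2$ function $\Phi_0(\cdot,0)$ is constant, hence zero.
\end{proof}

\section{Well-posedness of the outer and boundary layer problems}

\subsection{The Euler flow in the quarter plane}

We shall use the identities
\begin{equation}\label{Lamb}
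\bv\cdot\nabla\bv=(\curl\bv)\bv^\perp+\tfrac12\nabla|\bv|^2,\qquad
\curl(f\bv^\perp)=\bv\cdot\nabla f\quad\text{if }\nabla\cdot\bv=0 .
\end{equation}
We also use the standard transport estimate \cite[Section 3.2]{BCD}: if $\bv$ has
norm at most $K$ in $L^\infty_tH^4(\R^2)$, then the solution of
$f_t+\bv\cdot\nabla f=0$ satisfies
$\|f(t)\|_{H^3}\le C\ee^{CKt}\|f(0)\|_{H^3}$.

\begin{proof}[Proof of Theorem \ref{thm-Euler}]
Let $\omega_0=\curl\bu_0$ vanish for $|z|<\rho$. For $KT\le1$, the set
\[
\mathcal X=\{\bv\in C([0,T];H):\ \|\bv(t)\|_{H^4}\le K\text{ for all }t\}
\]
is complete for the distance of $L^\infty_tL^2$. Each $\bv\in\mathcal X$ is
Lipschitz in $z$. Its flow preserves $\Q$, its edges and area, and fixes the
origin. Let $\omega_\bv$ be $\omega_0$ transported by this flow, and set
\[
\Gamma\bv(t)=\bu_0-\int_0^t\PP(\omega_\bv\bv^\perp)\dd\tau .
\]
By \eqref{Lamb}, $\curl\Gamma\bv=\omega_\bv$. Apply the transport estimate to
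Sobolev extensions of $\bv$ and $\omega_0$, and note that
$|\bv(z)|\le CK|z|$. This gives an absolute constant $C_0$ such that
\[
\|\omega_\bv(t)\|_{H^3(\Q)}\le C_0\|\omega_0\|_{H^3(\Q)},\qquad
\omega_\bv=0\ \text{ for }|z|<\rho/C_0 .
\]
Also $\|\Gamma\bv\|\le\|\bu_0\|+KT\|\omega_0\|_{L^\infty}$. By Lemma
\ref{lem-divcurl}, $\|\Gamma\bv\|_{H^4}\le C_1\|\bu_0\|_{H^4}$, where $C_1$
depends only on $\rho$. Choose $K=C_1\|\bu_0\|_{H^4}$, so that $\Gamma$ maps
$\mathcal X$ into itself.

The difference $\omega_\bv-\omega_\bw$ is transported by $\bv$ with source
$(\bw-\bv)\cdot\nabla\omega_\bw$, and $\nabla\omega_\bw$ is bounded. In the norm
of $L^\infty_tL^2$ we therefore have
$\|\omega_\bv-\omega_\bw\|\lesssim T\|\bv-\bw\|$, and then
$\|\Gamma\bv-\Gamma\bw\|\lesssim T\|\bv-\bw\|$. For small $T$ there is a fixed
point $\bu$, and it solves \eqref{Euler} by \eqref{Lamb}. The difference $\bd$
between another solution and $\bu$ satisfies
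$\ddt\|\bd\|^2\le2\|\nabla\bu\|_{L^\infty}\|\bd\|^2$, which gives uniqueness.

Finally, write $\omega=\curl\bu$. The field $\partial_t\bu=-\PP(\omega\bu^\perp)$
is bounded in $H$. Its curl $-\bu\cdot\nabla\omega$ is bounded in $H^2$ and
vanishes for $|z|<\rho/C_0$. Lemma \ref{lem-divcurl} gives
$\partial_t\bu\in L^\infty_tH^3$.
\end{proof}

By the Sobolev and trace theorems,
\begin{equation}\label{reg-u}
\bu\in L^\infty_t(H^3\cap W^{2,\infty}),\qquad U\in L^\infty_tH^3,\qquad
U_t\in L^\infty_tH^2,\qquad\omega_0(\cdot,0)\in H^2 .
\end{equation}
These bounds and their mirror images are all the regularity of $\bu$ used from
now on.

\subsection{The boundary layers along the two edges}

Let $\mathcal B=\bigcap_kL^\infty(0,T;H^2_xL^2_k)$, a space of functions of
$(t,x,Y)$. By the Cauchy--Schwarz inequality it is stable under
$f\mapsto\int_Y^\infty f$.

\begin{proposition}\label{prop-edge}
Problem \eqref{edge} has exactly one solution in the class of Theorem
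\ref{thm-main}. It satisfies
\[
\Phi,\,a,\,a_Y\in\mathcal B,\qquad a_Y\in L^\infty_{t,x,Y},\qquad
a_{YY}\in L^1_tL^2,\qquad\Phi_{xt}\in L^\infty_tL^2,\qquad\Phi(t,0,0)=0 .
\]
\end{proposition}

\begin{proof}
(1) \emph{A formula.} Let $\xi(t,s)$ be the flow of $U$ on $[0,\infty)$, with
$\xi(0,s)=s$. By \eqref{reg-u}, the functions $\xi_s$, $1/\xi_s$ and $\xi_{ss}$
are bounded. Hence the substitution $x=\xi(t,s)$ and its inverse preserve $H^2$
and $\mathcal B$. Put $\gamma=U_x\circ\xi$ and $\hat g=g\circ\xi$. On the edge,
$-\partial_yu_1=\omega$ is constant along trajectories, so
\[
\hat g=2\alpha\,U\circ\xi+\omega_0(s,0),\qquad
\hat g_t=2\alpha(U_t+UU_x)\circ\xi .
\]
Thus $\gamma,\hat g,\hat g_t\in L^\infty_tH^2_s$. For
$\zeta(t,s,Y)=a_Y(t,\xi(t,s),Y)$, the $Y$-derivative of \eqref{edge} is
\[
\zeta_t-\gamma Y\zeta_Y=\zeta_{YY},\qquad\zeta|_{Y=0}=\hat g,\qquad
\zeta|_{t=0}=\partial_Ya_0,
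\]
in which $s$ is only a parameter. Let $\cS_s$ be the operator \eqref{S} for $n=1$
and $\lambda_1=-\gamma(\cdot,s)$, acting on functions of $Y>0$ through their odd
extensions. We define
\begin{equation}\label{zeta}
\begin{aligned}
\zeta(t)={}&\hat g(t)\ee^{-Y}
+\cS_s(t,0)\big[\partial_Ya_0-\hat g(0)\ee^{-Y}\big]\\
&+\int_0^t\cS_s(t,\tau)\big[(\hat g-\hat g_t-\gamma\hat gY)(\tau)\,\ee^{-Y}\big]
\dd\tau .
\end{aligned}
\end{equation}
By Lemma \ref{lem-heat} this solves the last problem. Both brackets are bounded
in $L^\infty$ and in every $H^2_sL^2_k$. So \eqref{smooth} shows that $\zeta$ is
bounded and that $\|\zeta_Y(t)\|_{L^2_sL^2_k}\lesssim t^{-1/2}$.

(2) \emph{Regularity in $s$.} Put $\sigma=t-\tau$. The operator $\cS_s(t,\tau)$
depends on $s$ only through the two numbers
\[
l=\int_\tau^t\gamma(r,s)\dd r,\qquad
\theta=\int_\tau^t\exp\Big(2\int_\tau^r\gamma(r',s)\dd r'\Big)\dd r .
\]
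The function $\gamma_s$ is bounded, and
$\nu(s)=\|\gamma_{ss}(\cdot,s)\|_{L^2(0,T)}$ belongs to $L^2_s$. Hence
\[
|l_s|+|\theta_s|\lesssim\sigma,\qquad|l_{ss}|\le\sigma^{1/2}\nu,\qquad
|\theta_{ss}|\lesssim\sigma(1+\nu).
\]
By \eqref{S}, $\partial_l^i\partial_\theta^j\cS_s
=(Y\partial_Y)^i\cS_s\partial_Y^{2j}$. For $i+j\le2$, this maps $L^2_{k+2}$ to
$L^2_k$ with norm $\lesssim\sigma^{-i/2-j}$, by \eqref{smooth}. The chain rule
gives, in the same operator norm,
\[
\|\cS_s\|+\|\partial_s\cS_s\|\lesssim1,\qquad
\|\partial_s^2\cS_s\|\lesssim1+\nu(s).
\]
By the Leibniz rule and $H^1_s\subset L^\infty_s$, the operators $\cS_s(t,\tau)$
are uniformly bounded from $H^2_sL^2_{k+2}$ to $H^2_sL^2_k$. Therefore
$\zeta\in\mathcal B$.

(3) \emph{Return to $a$.} Define $a$ by $a\circ\xi=-\int_Y^\infty\zeta$. Then
$a_Y,a,\Phi\in\mathcal B$, and integrating the equation of $\zeta$ over
$(Y,\infty)$ gives \eqref{edge}. A second integration gives
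\begin{equation}\label{Phi}
\Phi_t+U\Phi_x+2U_x\Phi+YU_xa+a_Y=0 .
\end{equation}
Differentiating in $x$ shows that $\Phi_{xt}\in L^\infty_tL^2$. At $x=Y=0$,
\eqref{Phi} and \eqref{origin} give $(\partial_t+2\lambda)\Phi(t,0,0)=0$. Hence
$\Phi(t,0,0)=0$ by Lemma \ref{lem-data}.

(4) \emph{Uniqueness.} Let $d$ be the difference of two solutions. For almost
every $s$, the even extension in $Y$ of $\exp(\int_0^t\gamma)\,d\circ\xi$ belongs
to $L^\infty_tL^2(\R)$ and solves $f_t-\gamma Yf_Y=f_{YY}$ with zero data. It
vanishes by Lemma \ref{lem-heat}.
\end{proof}

It is convenient to express the decay of both layers by one function $h(t,r)$,
$r>0$. Let $h$ be $\mathbf 1_{[0,2]}(r)$ plus the $H^2_x$ norms of $\Phi,a,a_Y$
at $Y=r$, plus the $H^2_y$ norms of $\Psi,b,b_X$ at $X=r$. Then, omitting $t$,
\begin{equation}\label{h}
\begin{gathered}
h\in L^\infty_tL^2_k\ \text{ for all }k,\qquad
|f|+|f_x|\lesssim h(Y)\ \text{ for }f=\Phi,\,a,\,a_Y,\\
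\Phi,\ \Phi_x,\ a,\ a_x,\ a_Y\ \text{ are bounded.}
\end{gathered}
\end{equation}
The first four bounds in the second line follow from the first line by
integration in $Y$.

\subsection{The outer correction}

\begin{proposition}\label{prop-outer}
Problem \eqref{outer} has exactly one solution $\be\in L^\infty(0,T;H^1(\Q))$.
\end{proposition}

\begin{proof}
Since $\Phi(t,0,0)=\Psi(t,0,0)=0$, the field
\[
\bj=\nabla^\perp\big(\chi(x)\Psi(t,0,y)-\chi(y)\Phi(t,x,0)\big)\in L^\infty_tH^1
\]
has the normal traces required in \eqref{outer}. By Lemma \ref{lem-data},
$\bj(0)=0$. For $\be\in L^\infty_tL^2$, solve
\[
\eta_t+\bu\cdot\nabla\eta=\Delta\omega-\be\cdot\nabla\omega,\qquad\eta(0)=0
\]
along the flow of $\bu$. By \eqref{reg-u}, $\eta\in L^\infty_tL^2$. Set
\[
\Gamma\be=(I-\PP)\bj
+\int_0^t\PP\big(\Delta\bu-\eta\bu^\perp-\omega\be^\perp\big)\dd\tau .
\]
As $\bu,\omega,\nabla\omega$ are bounded,
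$\|(\Gamma\be-\Gamma\be')(t)\|\lesssim\int_0^t\|\be-\be'\|\dd\tau$. Picard
iteration gives a fixed point $\be\in L^\infty(0,T;L^2)$.

By construction $\be-\bj\in H$, and $\curl\be=\eta$ by \eqref{Lamb}. Lemma
\ref{lem-divcurl} then gives $\be-\bj\in L^\infty_tV$. Polarizing \eqref{Lamb},
we find
$\bu\cdot\nabla\be+\be\cdot\nabla\bu
=\eta\bu^\perp+\omega\be^\perp+\nabla(\bu\cdot\be)$, so $\be$ solves
\eqref{outer}. The difference $\bd$ of two solutions lies in $L^\infty_tV$ and
satisfies $\ddt\|\bd\|^2\le2\|\nabla\bu\|_{L^\infty}\|\bd\|^2$, so it vanishes.
\end{proof}

\section{Well-posedness of the nonlinear corner problem}

\begin{proposition}\label{prop-corner}
After decreasing $T$ if necessary, problem \eqref{corner} has exactly one
solution $\bc\in L^\infty(0,T;H^1(\Q))$. It satisfies
\begin{equation}\label{c-weight}
\jb Z\bc,\ \jb Z^2\nabla\bc\in L^\infty(0,T;L^2(\Q)),
\end{equation}
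and the weak formulation holds for every $\varphi\in V$.
\end{proposition}

\begin{proof}
1) \underline{\textbf{Lifting the boundary values.}} Put
\[
\bl=\nabla^\perp\big(\chi(X)\bar\Phi(Y)-\chi(Y)\bar\Psi(X)\big),\qquad
\bA=\bar\bA-\bl,\qquad\bw=\bc+\bl .
\]
Then $\bl,\nabla\bl\in L^\infty_tL^2_k$ for all $k$, and $\bar\bA+\bc=\bA+\bw$.
The stream function $(1-\chi(X))\bar\Phi-(1-\chi(Y))\bar\Psi$ of $\bA$ vanishes
on $\partial\Q$, because $\bar\Phi(0)=\bar\Psi(0)=0$. So the divergence and
normal conditions in \eqref{corner} say exactly that $\bw\in V$. By Lemma
\ref{lem-data}, $\bw_0=\bc_0+\bl(0)$ belongs to $V$, and
$\Omega_0=\curl\bw_0\in L^2_2$.

By \eqref{h}, $\bA$ is bounded and
\[
|A_1|+|\partial_Y\bA|\lesssim h(Y),\qquad|A_2|+|\partial_X\bA|\lesssim h(X).
\]
In particular $|\bA\cdot\nabla\bA|\lesssim h(X)h(Y)$. For $\bw\in V$, tangency
gives $|w_2(X,Y)|^2\le Y\int_0^\infty|\partial_Yw_2(X,Y')|^2\dd Y'$. With
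$\jb Z\le\jb X\jb Y$, it follows that
$\|w_2h(Y)\|_{L^2_k}\lesssim\|\partial_Yw_2\|_{L^2_k}$. Adding the mirror
estimate, we obtain for each $k\ge0$
\begin{equation}\label{lin}
\|\bA\cdot\nabla\bw+\bw\cdot\nabla\bA\|_{L^2_k}\lesssim\|\nabla\bw\|_{L^2_k},
\qquad\bw\in V .
\end{equation}

The first half of $\bl$ is $\bl^1=(\chi(X)\bar a,\chi'(X)\bar\Phi)$. Equations
\eqref{edge} and \eqref{Phi} at $x=0$ give
\[
(\partial_t+\Lambda Z\cdot\nabla+\Lambda-\Delta)\bl^1
=\big((\lambda X\chi'-\chi'')\bar a,\
(\lambda X\chi''-3\lambda\chi'-\chi''')\bar\Phi\big).
\]
Moreover $\partial_Y\ell^1_1=0$ on $\{Y=0\}$, since $g(t,0)=0$, and
$\partial_X\ell^1_2=0$ on $\{X=0\}$. Thus no boundary term appears on integrating
by parts, and
$\mathcal L(\bl,\varphi)-\ip{\bA\cdot\nabla\bA}{\varphi}=\ip{\mathbf f}{\varphi}$
for some $\mathbf f\in L^\infty_tL^2_2$. Problem \eqref{corner} now asks for
$\bw\in L^\infty_tV$ with $\bw(0)=\bw_0$ and
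\begin{equation}\label{w}
\mathcal L(\bw,\varphi)=\ip{\bG(\bw)}{\varphi},\qquad
\bG(\bw)=\mathbf f-\bA\cdot\nabla\bw-\bw\cdot\nabla\bA-\bw\cdot\nabla\bw .
\end{equation}

\smallskip
2) \underline{\textbf{The integral equation.}} Let $\bw\in L^\infty_tV$, so that
$\bG(\bw)\in L^\infty_t(L^2+L^{4/3})$. Reflect $\bw$ and $\bG(\bw)$ to $\R^2$ as
in the Appendix, and put $\Omega=\curl\bw$. A direct computation gives
$\curl(\Lambda Z\cdot\nabla\bw+\Lambda\bw)=\Lambda Z\cdot\nabla\Omega$. Hence
\eqref{w} holds for all test fields of the form \eqref{test} if and only if
\[
\Omega_t+\Lambda Z\cdot\nabla\Omega-\Delta\Omega=\curl\bG(\bw)
\quad\text{in }(0,T)\times\R^2 .
\]
By Lemma \ref{lem-heat} with $n=2$, this equation and the initial condition
amount to
\begin{equation}\label{mild}
\Omega(t)=\cS(t,0)\Omega_0+\int_0^t\cS(t,\tau)\curl\bG(\bw(\tau))\dd\tau .
\end{equation}
The same lemma gives
\begin{equation}\label{34}
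\|\cS(t,\tau)\curl\bG\|_{L^2_k}
\lesssim(t-\tau)^{-3/4}\|\bG\|_{L^2_k+L^{4/3}_k}.
\end{equation}

\smallskip
3) \underline{\textbf{Existence.}} Let $\Omega\in L^\infty(0,T;L^2_2)$ be odd in
each variable, and let $\bw\in L^\infty_tV$ be its velocity, given by Lemma
\ref{lem-BS}. For two such pairs,
\[
\|\bw\cdot\nabla\bw'\|_{L^{4/3}_2}\le\|\bw\|_{L^4}\|\nabla\bw'\|_{L^2_2}
\lesssim\|\Omega\|_{L^2_2}\|\Omega'\|_{L^2_2}.
\]
Combine this with \eqref{lin} and \eqref{34} for $k=2$. On the ball of radius
$K$, the integral in \eqref{mild} has norm $\lesssim T^{1/4}(1+K)^2$ and
Lipschitz constant $\lesssim T^{1/4}(1+K)$. It is also odd in each variable.
Take $K=1+\sup_t\|\cS(t,0)\Omega_0\|_{L^2_2}$ and then $T$ small. The right side
of \eqref{mild} is a contraction of this ball.

For its fixed point, Lemma \ref{lem-BS} shows that $\bc=\bw-\bl$ satisfies
\eqref{c-weight}. In particular $\Lambda Z\cdot\nabla\bw\in L^\infty_tL^2$, so
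\eqref{w} extends by density from the fields \eqref{test} to all $\varphi\in V$.

\smallskip
4) \underline{\textbf{Uniqueness.}} Let $\bw'\in L^\infty_tV$ be any other
solution, with no weight assumed, and put $\bd=\bw'-\bw$. Hardy's inequality
gives $\|d_1/X\|+\|d_2/Y\|\lesssim\|\nabla\bd\|$. Hence
$\|\jb Z^{-1}\bd\|_{H^1}\lesssim\|\nabla\bd\|$, and
\[
\|\bw'\cdot\nabla\bd+\bd\cdot\nabla\bw\|_{L^{4/3}}
\le\|\bw'\|_{L^4}\|\nabla\bd\|+\|\jb Z^{-1}\bd\|_{L^4}\|\nabla\bw\|_{L^2_1}
\lesssim\|\nabla\bd\| .
\]
Subtract the two equations \eqref{mild}, and use \eqref{lin} and \eqref{34} with
$k=0$. Since $\|\nabla\bd\|=\|\curl\bd\|$, we get
$\|\nabla\bd(t)\|\lesssim\int_0^t(t-\tau)^{-3/4}\|\nabla\bd(\tau)\|\dd\tau$.
This forces $\bd=0$.
\end{proof}

\begin{remark}
Weights of every order are asserted for $\bc$ in \cite[Section 4]{GW}. They are
not part of Theorem \ref{thm-main}, and they fail for some admissible data,
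through the spreading effect studied in \cite{BM}. Take $\bu_0=0$ and
$a_0=b_0=0$, and suppose $\bc,\nabla\bc\in L^\infty_tL^2_k$ for all $k$. After a
cutoff of the stream function we may test \eqref{corner} with
$\nabla^\perp(XY)=\nabla(Y^2-X^2)/2$. The linear terms vanish, and the nonlinear
term gives $\|c_1(t)\|=\|c_2(t)\|$. Letting $t\to0$ imposes this identity on
$\bc_0$, although the hypotheses do not require it.
\end{remark}

\section{Justification of the expansion}

In this section all profiles are regarded as functions of $z$. The symbol
$\nabla$ means $\nabla_z$, except that $\nabla\bc$ stands for
$(\nabla_Z\bc)(z/\delta)$. Each fast variable contributes a factor
$\delta^{1/p}$ to an $L^p$ norm.

\subsection{The equation of the remainder}

Define the approximate solution $\bu^a=\bu+\bW$, where
\[
\bW=\bB+\bC+\bN,\qquad\bB=\delta(a,b),\qquad\bC=\delta\bc,\qquad
\bN=\delta^2\be+\delta^2(\Psi_y,\Phi_x).
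\]
It is divergence-free. On $\{y=0\}$ we have
$W_2=\delta(\bar b+c_2)+\delta^2(e_2+\Phi_x)=0$. Thus $\bu^a\in L^\infty_tV$, and
$\bu^a(0)=\bu_0^\epsilon$ by Lemma \ref{lem-data}. The remainder
$\bR=\bu^\epsilon-\bu^a$ satisfies $\bR(0)=0$ and, for $\varphi\in V$,
\begin{equation}\label{R}
\ddt\ip{\bR}{\varphi}
+\ip{\bu^\epsilon\cdot\nabla\bR+\bR\cdot\nabla\bu^a}{\varphi}
+\epsilon\ip{\nabla\bR}{\nabla\varphi}
+2\alpha\epsilon\int_{\partial\Q}\bR\cdot\varphi=-\mathcal N(\bu^a,\varphi).
\end{equation}

Both sides will be estimated through the splitting
\begin{equation}\label{split}
\nabla\bW=M+\nabla\bc+E,\qquad
M=\begin{pmatrix}0&a_Y\\ b_X&0\end{pmatrix},\qquad
E=\delta\diag(a_x,b_y)+\nabla\bN .
\end{equation}
Apart from $\delta^2\nabla\be$, the entries of $E$ are made of
$\delta a_x$, $\delta b_y$, $\delta^2\Phi_{xx}$ and $\delta^2\Psi_{yy}$.
Propositions \ref{prop-edge}--\ref{prop-corner} and \eqref{h} therefore give
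\begin{equation}\label{sizes}
\begin{gathered}
\|M\|_{L^\infty}\lesssim1,\qquad\|\nabla\bc\|\lesssim\delta,\qquad
\|E\|\lesssim\delta^{3/2},\\
\|\bB\|_{L^\infty}\lesssim\delta,\qquad\|\bC\|_{L^4}\lesssim\delta^{3/2},\qquad
\|\bN\|_{L^4}\lesssim\delta^2,\qquad\|\bW\|_{L^2(\partial\Q)}\lesssim\delta .
\end{gathered}
\end{equation}
The last bound follows from \eqref{Lady}, since $\|\bW\|\lesssim\delta^{3/2}$ and
$\|\nabla\bW\|\lesssim\delta^{1/2}$.

To compute the source, put
$\mathcal D\bv=\partial_t\bv+\bu\cdot\nabla\bv+\bv\cdot\nabla\bu$. By
\eqref{Euler},
\[
\mathcal N(\bu^a,\varphi)=\ip{\mathcal D\bW+\bW\cdot\nabla\bW}{\varphi}
+\epsilon\ip{\nabla\bu+M+\nabla\bc+E}{\nabla\varphi}
+2\alpha\epsilon\int_{\partial\Q}(\bu+\bW)\cdot\varphi .
\]
Since $\partial_yu_1+a_Y=2\alpha u_1$ on $\{y=0\}$, integration by parts gives
\[
\epsilon\ip{\nabla\bu+M}{\nabla\varphi}
+2\alpha\epsilon\int_{\partial\Q}\bu\cdot\varphi
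=-\ip{\epsilon\Delta\bu+\delta(a_{YY},b_{XX})}{\varphi}.
\]
The term $\epsilon\Delta\bu$ cancels $\mathcal D(\epsilon\be)$, by \eqref{outer}.
With $\bar\bB=\delta\bar\bA$ and $\bar\bW=\bar\bB+\bC$, the corner equation in
the variable $z$ is
\[
\ip{\partial_t\bC+\Lambda z\cdot\nabla\bC+\Lambda\bC
+\bar\bW\cdot\nabla\bar\bW}{\varphi}+\epsilon\ip{\nabla\bc}{\nabla\varphi}=0 .
\]
Subtracting it, we obtain the exact formula
\begin{equation}\label{source}
\mathcal N(\bu^a,\varphi)=\ip{\bF_a+\bF_b+\bF_c+\bF_{\rm nl}}{\varphi}
+\epsilon\ip{E}{\nabla\varphi}+2\alpha\epsilon\int_{\partial\Q}\bW\cdot\varphi,
\end{equation}
where $\bF_b$ is the mirror image of $\bF_a$, and
\begin{align*}
\bF_a&=\mathcal D(\delta a,\delta^2\Phi_x)-(\delta a_{YY},0),\\
\bF_c&=(\nabla\bc)(\bu-\Lambda z)+(\nabla\bu-\Lambda)\bC,\\
\bF_{\rm nl}&=\bW\cdot\nabla\bW-\bar\bW\cdot\nabla\bar\bW .
\end{align*}

\subsection{Estimate of the source term}

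Put $\|\varphi\|_\delta=\|\varphi\|+\delta\|\nabla\varphi\|$. By \eqref{Lady},
\begin{equation}\label{phi}
\|\varphi\|_{L^4}+\|\varphi\|_{L^2(\partial\Q)}
\lesssim\delta^{-1/2}\|\varphi\|_\delta .
\end{equation}

\begin{proposition}\label{prop-source}
For almost every $t\in(0,T)$ and all $\varphi\in V$,
$|\mathcal N(\bu^a,\varphi)|\lesssim\delta^{5/2}\|\varphi\|_\delta$.
\end{proposition}

\begin{proof}
The last two terms of \eqref{source} obey this bound, by \eqref{sizes} and
\eqref{phi}.

\smallskip
\underline{Estimate of $\bF_a$.} By \eqref{edge},
\[
\bF_a=\begin{pmatrix}
\delta(u_1-U)a_x+\delta(\partial_xu_1-U_x)a+(u_2+yU_x)a_Y
+\delta^2\Phi_x\partial_yu_1\\[1mm]
\delta a\,\partial_xu_2-\delta u_2a_x
+\delta^2(\Phi_{xt}+u_1\Phi_{xx}+\Phi_x\partial_yu_2)
\end{pmatrix}.
\]
Since $\bu\in L^\infty_tW^{2,\infty}$, the factors $u_1-U$, $\partial_xu_1-U_x$,
$u_2$ and $\partial_xu_2$ are $O(y)$, and $u_2+yU_x=O(y^2)$. Substitute
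$y=\delta Y$. By Proposition \ref{prop-edge}, $|\bF_a|$ is at most $\delta^2$
times a function of $(x,Y)$ that is bounded in $L^2$. Hence
$\|\bF_a\|\lesssim\delta^{5/2}$, and likewise for $\bF_b$.

\smallskip
\underline{Estimate of $\bF_c$.} Taylor's formula and \eqref{origin} give
$|\bF_c|\lesssim\delta^2(|Z|^2|\nabla\bc|+|Z||\bc|)$. By \eqref{c-weight},
$\|\bF_c\|\lesssim\delta^3$.

\smallskip
\underline{Estimate of $\bF_{\rm nl}$.} We have $\nabla\bar\bW=\bar M+\nabla\bc$,
so \eqref{split} gives
\[
\bF_{\rm nl}=E\bW+(\nabla\bc)\bN+M\bN
+\big[(M-\bar M)(\bB+\bC)+(\bar M+\nabla\bc)(\bB-\bar\bB)\big].
\]
For the first two terms, \eqref{sizes} and \eqref{phi} yield
\begin{align*}
|\ip{E\bW+(\nabla\bc)\bN}{\varphi}|
&\le\|E\|\|\bB\|_{L^\infty}\|\varphi\|
+\big(\|E\|\|\bC+\bN\|_{L^4}+\|\nabla\bc\|\|\bN\|_{L^4}\big)\|\varphi\|_{L^4}\\
&\lesssim\delta^{5/2}\|\varphi\|_\delta .
\end{align*}
The first component of $M\bN$ is $\delta^2a_Y(\Phi_x+e_2)$. By \eqref{h} and
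\eqref{Lady}, its norm is
\[
\lesssim\delta^2\big(\|\Phi_x\|
+\|h(y/\delta)\|_{L^2_y}\|\be\|_{L^2_xL^\infty_y}\big)\lesssim\delta^{5/2},
\]
and the second component is its mirror image. Finally, \eqref{h} gives
$|a-\bar a|\lesssim\delta X\min\{1,h(Y)\}$ and
$|a_Y-\bar a_Y|\lesssim\delta Xh(Y)$. Since $M$ and $\bar M$ are off-diagonal,
they pair $a$ only with $b$. The square bracket is therefore bounded pointwise by
a constant times
\[
\delta^2|Z|\Big(h(X)h(Y)+\big(h(X)+h(Y)\big)|\bc|+|\nabla\bc|\Big).
\]
This is $\delta^2$ times a function bounded in $L^2(\mathrm dZ)$. For the middle
term, apply \eqref{Lady} to $\jb Z\bc$, which is bounded in $H^1$ by
\eqref{c-weight}. So the bracket is $O(\delta^3)$ in $L^2(\mathrm dz)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

The assertions on the profiles are contained in Theorem \ref{thm-Euler} and
Propositions \ref{prop-edge}--\ref{prop-corner}, none of which involves
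$\epsilon$. It remains to bound the error.

We have $\bR\in L^\infty_tH\cap L^2_tV$. By \eqref{R}, \eqref{Lady} and
Proposition \ref{prop-source}, $\partial_t\bR\in L^2_tV'$. A function in
$L^2_tV$ with derivative in $L^2_tV'$ is continuous in $H$ and satisfies
$\ddt\|\bR\|^2=2\ip{\partial_t\bR}{\bR}$ \cite[Chapter III, Lemma 1.2]{Tem}. We
may therefore take $\varphi=\bR$ in \eqref{R}. The term
$\ip{\bu^\epsilon\cdot\nabla\bR}{\bR}$ vanishes. By \eqref{split},
\eqref{sizes} and \eqref{Lady},
\[
|\ip{\bR\cdot\nabla\bu^a}{\bR}|
\le\|\nabla\bu+M\|_{L^\infty}\|\bR\|^2+\|\nabla\bc+E\|\,\|\bR\|_{L^4}^2
\lesssim\|\bR\|\,\|\bR\|_\delta .
\]
The friction term has the same bound by \eqref{Lady}, for either sign of
$\alpha$. Hence
\[
\frac12\ddt\|\bR\|^2+\delta^2\|\nabla\bR\|^2
\le C\big(\|\bR\|+\delta^{5/2}\big)\|\bR\|_\delta
\le\frac{\delta^2}2\|\nabla\bR\|^2+C'\big(\|\bR\|^2+\delta^5\big).
\]
Since $\bR(0)=0$, Gronwall's inequality gives
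\[
\|\bR\|_{L^\infty_tL^2}\lesssim\delta^{5/2}=\epsilon^{5/4},\qquad
\|\bR\|_{L^2_tH^1}\lesssim\delta^{3/2}=\epsilon^{3/4}.
\]
The error in \eqref{expansion} is
$\mathbf r^\epsilon=\bR+\delta^2(\Psi_y,\Phi_x)$. By Proposition
\ref{prop-edge}, the last term is $O(\delta^{5/2})$ in $L^\infty_tL^2$ and
$O(\delta^{3/2})$ in $L^\infty_tH^1$. The theorem follows. \qed

\section{Appendix: Div-curl and heat problems in a quarter plane}
\renewcommand{\thelemma}{A.\arabic{lemma}}

We \emph{reflect} a vector field from $\Q$ to $\R^2$ by taking its normal
component odd and its tangential component even across each axis. Vorticities
are extended oddly in both variables. Reflection identifies $V$ with the
divergence-free $H^1(\R^2)$ fields that have this symmetry. The space
$\nabla^\perp C_c^\infty(\R^2)$ is dense among all divergence-free $H^1(\R^2)$
fields. Averaging over the reflections shows that the fields
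\begin{equation}\label{test}
\nabla^\perp\phi,\qquad\phi\in C_c^\infty(\R^2)\text{ odd in each variable},
\end{equation}
are dense in $V$.

\begin{lemma}\label{lem-divcurl}
Let $\bv\in H$ and $\omega=\curl\bv\in L^2(\Q)$. Then $\bv\in V$ and
$\|\nabla\bv\|=\|\omega\|$. If moreover $\omega\in H^k(\Q)$, $k\in\mathbb N$, and
$\omega=0$ for $|z|<\rho$, then
$\|\nabla\bv\|_{H^k(\Q)}\le C_{k,\rho}\|\omega\|_{H^k(\Q)}$.
\end{lemma}

\begin{proof}
The reflected field is divergence-free, and its curl is the odd extension of
$\omega$. Indeed, by symmetry it suffices to test with functions odd in each
variable, and these restrict to elements of $H^1_0(\Q)$. So the entries of
$\nabla\bv$ are $\pm\partial_i\partial_j\Delta^{-1}\omega$, and Plancherel's
theorem gives the first assertion.

For the second, use a smooth partition of unity in the polar angle to write
$\omega=\omega'+\omega''$, with $\omega'=0$ near $\{x=0\}$ and $\omega''=0$ near
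$\{y=0\}$. Both parts are bounded in $H^k(\Q)$ by $C_{k,\rho}\|\omega\|_{H^k}$.
The odd extension of $\omega'$ has $k$ derivatives in $x$ in $L^2(\R^2)$, hence
so does $T_{ij}=\partial_i\partial_j\Delta^{-1}\omega'$. In $\Q$,
\[
\partial_yT_{11}=\partial_xT_{12},\qquad\partial_yT_{12}=\partial_xT_{22},\qquad
\partial_yT_{22}=\partial_y\omega'-\partial_xT_{12}.
\]
Induction on the number of $y$-derivatives gives
$\|T_{ij}\|_{H^k(\Q)}\lesssim\|\omega'\|_{H^k(\Q)}$. The argument for $\omega''$
is the mirror image.
\end{proof}

\begin{lemma}\label{lem-BS}
For $\Omega\in L^2_2(\Q)$ there is exactly one $\bw\in V$ with $\curl\bw=\Omega$,
and
\[
\|\bw\|_{L^2_1}+\|\nabla\bw\|_{L^2_2}\lesssim\|\Omega\|_{L^2_2}.
\]
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem-divcurl}. By density we may assume
$\Omega\in C_c^\infty(\Q)$. Extend it oddly, and put
$\psi=\frac1{2\pi}\log|\cdot|*\Omega$ and $\bw=\nabla^\perp\psi$. Then $\psi$
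vanishes on the axes. The moments of $\Omega$ of order at most one vanish, so
$\nabla^j\psi=O(|Z|^{-2-j})$ at infinity. This justifies the integrations by
parts below.

Let $I=\|\nabla\psi\|_{L^2_1(\Q)}$. Wirtinger's inequality on the angular
interval $(0,\pi/2)$ gives $2\|\psi\|\le\||Z|\nabla\psi\|\le I$. Since
$\Delta\jb Z^2=4$,
\[
I^2=-\int_\Q\jb Z^2\Omega\psi+2\|\psi\|^2
\le\tfrac12I\,\|\Omega\|_{L^2_2}+\tfrac12I^2 .
\]
Hence $2\|\psi\|\le I\le\|\Omega\|_{L^2_2}$. Next, the Hessian and the Laplacian
of $\jb Z^2\psi$ have equal norms in $L^2(\R^2)$. They differ from
$\jb Z^2\nabla^2\psi$ and $\jb Z^2\Omega$, respectively, by
$O(|Z||\nabla\psi|+|\psi|)$, which we have just bounded in $L^2$.
\end{proof}

Finally, let $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$ be bounded on $(0,T)$.
For $0\le\tau<t\le T$ and a function $f$ on $\R^n$, set
\begin{equation}\label{S}
\begin{gathered}
\cS(t,\tau)f(Z)=\big(\ee^{\theta_1\partial_1^2+\dots+\theta_n\partial_n^2}f\big)
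(\ee^{l_1}Z_1,\dots,\ee^{l_n}Z_n),\\
l_i(t,\tau)=-\int_\tau^t\lambda_i(r)\dd r,\qquad
\theta_i(t,\tau)=\int_\tau^t\ee^{2l_i(r,\tau)}\dd r .
\end{gathered}
\end{equation}
This operator preserves parity in each variable.

\begin{lemma}\label{lem-heat}
Let $n\in\{1,2\}$. For $1\le p\le q\le\infty$ and integers $i,j,k\ge0$,
\begin{equation}\label{smooth}
\|\nabla^i\cS(t,\tau)\nabla^jf\|_{L^q_k}
\lesssim(t-\tau)^{-\frac{i+j}2-\frac n2(\frac1p-\frac1q)}\|f\|_{L^p_k},
\end{equation}
with a constant that depends on $\Lambda$ only through its bound. Let
$f_0\in L^2$, and let $F$ be a finite sum of functions in
$L^\infty_t(L^2+L^{4/3})$ and their first spatial derivatives. Then
$f(t)=\cS(t,0)f_0+\int_0^t\cS(t,\tau)F(\tau)\dd\tau$ is the only distributional
solution in $L^\infty_tL^2(\R^n)$ of
\[
f_t+\Lambda Z\cdot\nabla f-\Delta f=F,\qquad f(0)=f_0 .
\]
\end{lemma}

\begin{proof}
The dilations in \eqref{S} and their inverses are bounded, and each $\theta_i$ is
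comparable to $t-\tau$. So \eqref{smooth} is Young's inequality for derivatives
of a Gaussian, combined with $\jb Z\le2\jb{Z-Z'}\jb{Z'}$. In the variables
$\ee^{l_i(t,0)}Z_i$, the differential operator becomes
$\partial_t-\sum_i\ee^{2l_i(t,0)}\partial_i^2$. The Fourier transform turns the
problem into a linear ordinary differential equation in $t$, which gives
uniqueness and the formula. The formula defines an element of $L^\infty_tL^2$ by
\eqref{smooth}.
\end{proof}

\end{document}
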